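# Exact Regret Frontiers in General Centralized Matching Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

A platform that learns a stable matching from bandit feedback decides, through its exploration schedule, which players pay for the learning. Xu, Ma, Weng and Xia (2026) found the exact set of attainable logarithmic regret vectors when all arms share one known priority order and the players have distinct favorite arms. We determine this set at every strict Gaussian instance, with arbitrary arm priorities that may be known or unknown. We treat both their regret-based notion of a good policy and the requirement that play converge to the player-optimal stable matching. Under the second requirement, the information constraints are exactly pair quotas and cycle quotas. These give a polynomial-size linear program for known priorities and a second-order cone program for unknown ones. Under the first, the optimal total regret is NP-hard to approximate within an exponential factor. Finally, we characterize what a single policy can attain at all instances at once. Under common priority, or under the convergence requirement, these profiles are exactly the Baire class one selections of the attainable sets.

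## 1 INTRODUCTION

A platform repeatedly matches $N$ players to $K\ge N$ arms and observes noisy rewards. Its target is the player-optimal stable matching $m^\star$. Sampling one pair displaces other players, so the cost of learning is a vector with one coordinate per player. Xu et al. (2026) proved that the attainable vectors of logarithmic regret coefficients form the set $G(\theta)\mathcal X(\theta)$. Here $\mathcal X$ contains the sufficiently informative exploration schedules, and $G$ converts a schedule into regrets.

Their theorem assumes a known common priority order and *top-choice separation*, meaning that no two players have the same favorite arm. They leave general priorities and two-sided uncertainty open. To reach a prescribed frontier point, their policy may also need to be calibrated to the instance.

We ask: *which regret vectors are attainable in an arbitrary market, and which choices of one vector per instance can a single policy realize?*

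Three effects appear in general markets. Regret can be negative. An alternative instance can change $m^\star$ without making it unstable, by letting a cycle of players trade. And $m^\star$ can be Pareto dominated for the players, in which case small regret no longer forces convergence to $m^\star$.

**Contributions.**

1. **The attainable set at every strict instance.** For arbitrary known or unknown priorities,
$$\mathcal A(\theta)=\bigcup_{p\in\mathcal P(\theta)}\operatorname{cl}\,G(\theta)\mathcal X_p(\theta)$$
(Theorem 5.2). The union runs over certain zero-regret lotteries. The formula reduces to $G(\theta)\mathcal X(\theta)$ whenever $m^\star$ is Pareto efficient, which covers every serial-dictatorship instance, separated or not.

2. **Exact quotas and their complexity.** For policies that converge to $m^\star$, the set $\mathcal X$ is cut out by one quota per potential blocking pair and one per cycle of players (Theorem 4.3). It has a polynomial-size description (Theorem 4.4). With unknown priorities, the attainable set need not be a polyhedron. If only small regret is required, optimizing over the attainable set is NP-hard (Theorem 4.6).

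3. **One policy for all instances.** A selection $\theta\mapsto r(\theta)\in\mathcal A(\theta)$ is realized by one policy if and only if it is a pointwise limit of continuous maps (Theorem 5.3). This holds on the whole parameter space under common priority or the convergence requirement, and on the efficient instances otherwise.

## 2 RELATED WORK

**Learning in matching markets.** Liu et al. (2020) introduced the competing-bandits model, and Kong and Li (2023) obtained logarithmic player-optimal regret in general markets. Under two-sided uncertainty, Basu (2025) bounds the number of unstable rounds from above and below. Athanasopoulos et al. (2026) and Chen et al. (2026) give order-level bounds on the number of rounds away from $m^\star$. Pagare et al. (2025) derive blocking-pair constraints for identifying a unique stable matching. They single out, as a difficulty, alternatives under which the target stays stable but is no longer player-optimal. Our cycle quotas handle these alternatives in the regret setting.

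The closest work is Xu et al. (2026). We take from it the question, the matrix $G$, the passage to pair marginals, a lexicographic no-cancellation argument, and exploration by increments.

**Structure of stable matchings.** Our cycles are the stable improvement cycles of Erdil and Ergin (2008), which are closely related to the rotations of Irving and Leather (1986). Ortega et al. (2024), building on Tang and Yu (2014), use the envy digraph to describe which players a deterministic reassignment can improve. We need a version for lotteries.

**Asymptotically optimal exploration.** The information constraints follow Graves and Lai (1997), and our change of measure is a weighted form of the one in Garivier et al. (2019). Policies that explore, test and then fall back appear in Graves and Lai (1997) and Lattimore and Szepesvári (2017). Degenne and Koolen (2019) study several acceptable answers in pure exploration. Topological criteria for consistent inference go back to Le Cam and Schwartz (1960); see also Dembo and Peres (1994).

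## 3 MODEL

Let $K\ge\max(N,2)$. In each round the platform plays a complete matching, that is, an injective map $m:[N]\to[K]$. Let $\mathcal M$ be the set of these maps. Policies may be randomized and do not know the horizon. All observations are independent unit-variance Gaussians. We treat two feedback models together.

- **Known priorities.** Each arm $a$ has an arbitrary known strict order $\succ_a$ on the players. The parameter is $\theta=\mu$, and a matched pair $(i,a)$ yields an observation with mean $\mu_{i,a}$.
- **Two-sided uncertainty.** The parameter is $\theta=(\mu,\nu)$. Arm $a$ ranks players by $\nu_{a,i}$, and a matched pair also yields an observation with mean $\nu_{a,i}$.

A coordinate of $\theta$ is an *entry*, and the entries of one agent form a *list*. The parameter space $\Theta$ consists of all $\theta$ with no tie inside a list. Let $\delta(\theta)>0$ be the smallest gap inside a list. A *chamber* is a maximal set of instances in which every list has a fixed order. We write $\|\cdot\|$ for the maximum norm. A *sweep* plays each of the $K$ cyclic shifts once, and so observes every entry once.

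Every agent prefers any partner to none. The player-optimal stable matching $m^\star(\theta)$ (Gale and Shapley, 1962) depends only on the chamber. Put
$$g_i(m;\theta)=\mu_{i,m^\star(i)}-\mu_{i,m(i)},$$
and let $G(\theta)$ have columns $g(m;\theta)$, $m\in\mathcal M$. If $N_m(T)$ counts the plays of $m$, the regret vector is
$$R(T;\theta)=\sum_m \mathbb E_\theta[N_m(T)]\,g(m;\theta).$$

**Definition 3.1 (Admissible policies).** We consider two criteria, each imposed for all $\lambda\in\Theta$ and $\alpha>0$.

- **(R)** $(R_i(T;\lambda))_+=o(T^\alpha)$ for every player $i$.
- **(S)** $\mathbb E_\lambda N_m(T)=o(T^\alpha)$ for every $m\ne m^\star(\lambda)$.

For a given criterion, the *attainable set* $\mathcal A(\theta)\subseteq\mathbb R^N$ consists of the limits of $R(T;\theta)/\log T$ under admissible policies.

Criterion (R) is the uniform goodness of Xu et al., and (S) implies (R). Each result below holds for both criteria and both feedback models unless stated otherwise.

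**Rigid players.** The *envy digraph* has an arc $i\to j$ when player $i$ prefers $m^\star(j)$ to $m^\star(i)$. A player is *rigid* if no directed cycle can be reached from her. Let $H(\theta)$ be the set of rigid players, and let $\mathcal M_H(\theta)$ be the set of matchings that agree with $m^\star$ on $H(\theta)$. Call $\theta$ *efficient* if all players are rigid. This is equivalent to Pareto efficiency of $m^\star$ for the players.

**Lemma 3.2 (Rigid players).** *Let $\theta\in\Theta$.*

*(i) Some $w\in\mathbb R^N_+$ has $w^\top g(m;\theta)=0$ for $m\in\mathcal M_H(\theta)$ and $w^\top g(m;\theta)\ge1$ for all other $m$.*

*(ii) If $\theta$ is not efficient, some lottery $q$ on $\mathcal M_H(\theta)$ has $(G(\theta)q)_i<0$ for every $i\notin H(\theta)$.*

Define the *acceptable set* $\mathcal O(\theta)$ to be $\mathcal M_H(\theta)$ under (R) and $\{m^\star(\theta)\}$ under (S). It depends only on the chamber. By part (i), every admissible policy satisfies
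$$\mathbb E_\lambda N_m(T)=o(T^\alpha)\quad\text{for all }\lambda\in\Theta,\ m\notin\mathcal O(\lambda),\ \alpha>0.\tag{1}$$

Let $\Theta_0=\{\theta:\mathcal O(\theta)=\{m^\star(\theta)\}\}$. Under (S) this is all of $\Theta$, and under (R) it is the set of efficient instances. With a known common priority order, every envy arc points to a player of higher priority. All instances are then efficient, and the two criteria coincide.

## 4 INFORMATION CONSTRAINTS AND THEIR GEOMETRY

### 4.1 Exact Information Constraints

For an allocation $x\in\mathbb R_+^{\mathcal M}$, let $z_e(x)$ be the total mass of the matchings that observe entry $e$. For $m\in\mathcal O(\theta)$ and $z\ge0$, define
$$I_m(\theta,z)=\inf\Big\{\tfrac12\sum_e z_e(\lambda_e-\theta_e)^2:\ \lambda\in\Theta,\ m\notin\mathcal O(\lambda),\ \lambda_e=\theta_e\text{ for all $e$ observed by }m\Big\},$$
with $\inf\emptyset=\infty$. This function is nondecreasing, positively homogeneous and superadditive in $z$. The allocations that certify $m$ are
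$$\mathcal X_m(\theta)=\{x\ge0:\ I_m(\theta,z(x))\ge1\},\qquad \mathcal X(\theta)=\mathcal X_{m^\star}(\theta).$$

The set $\mathcal X_m$ is closed, convex and upward closed, and it places no constraint on $x_m$. It contains $8/\delta(\theta)^2$ times a sweep, since leaving the chamber moves some entry by at least $\delta(\theta)/2$.

For a lottery $p$ on $\mathcal O(\theta)$, form the Minkowski average $\mathcal X_p$, and let $\mathcal P$ be the set of zero-regret lotteries:
$$\mathcal X_p(\theta)=\sum_{m:\,p_m>0}p_m\mathcal X_m(\theta),\qquad \mathcal P(\theta)=\{p\text{ a lottery on }\mathcal O(\theta):\ G(\theta)p=0\}.$$
On $\Theta_0$, the only member of $\mathcal P(\theta)$ is the point mass at $m^\star$.

The next lemma replaces the usual continuity assumptions. It uses only the fact that acceptability is ordinal.

**Lemma 4.1 (Ordinal perturbation).** *Let $\theta\in\Theta$, $z\ge0$ and $0<\eta<\delta(\theta)/2$. Let $\mathcal U$ be a union of chambers and $B$ a set of entries. Let $J$ be the infimum of $\frac12\sum_ez_e(\lambda_e-\theta_e)^2$ over all $\lambda\in\mathcal U$ that equal $\theta$ on $B$. Then every $\lambda\in\mathcal U$ with $|\lambda_e-\theta_e|\le\eta$ on $B$ satisfies*
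$$\tfrac12\sum_e z_e\big(|\lambda_e-\theta_e|-\eta\big)_+^2\ \ge\ \big(1-2\eta/\delta(\theta)\big)^2J.$$

If $\|\theta'-\theta\|\le\eta$, then $|\lambda_e-\theta'_e|\ge(|\lambda_e-\theta_e|-\eta)_+$. The lemma therefore gives
$$I_m(\theta',z)\ge\big(1-2\eta/\delta(\theta)\big)^2I_m(\theta,z).\tag{2}$$

When gaps have both signs, logarithmic regret does not force logarithmic exploration. The lower bound therefore allows a set $\mathcal F$ of matchings with unrestricted counts.

**Theorem 4.2 (Information allocation).** *Fix an admissible policy, $\theta\in\Theta$ and $\mathcal F\subseteq\mathcal M$. Suppose that along some sequence of horizons,*
$$\mathbb E_\theta N_m(T)/T\to p_m\ \text{ for all }m,\qquad \mathbb E_\theta N_m(T)/\log T\to y_m<\infty\ \text{ for }m\notin\mathcal F.$$
*Set $y_m=0$ on $\mathcal F$. Then for every $\varepsilon>0$ there is $L$ with $(1+\varepsilon)y+L\mathbf 1_{\mathcal F}\in\mathcal X_p(\theta)$.*

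The proofs of Lemmas 3.2 and 4.1 and of Theorem 4.2 are in Appendix A.

### 4.2 Pair and Cycle Quotas

This subsection concerns criterion (S). Relabel the arms so that $m^\star(i)=i$; the arms $a>N$ are then vacant. Write $z_{i,a}$ for the mass on pair $(i,a)$, and put
$$\Delta_{i,a}=\mu_{i,i}-\mu_{i,a},\qquad u_{i,a}=\tfrac12(\Delta_{i,a})_+^2,\qquad v_{i,a}=\tfrac12(-\Delta_{i,a})_+^2.$$
Thus $u_{i,a}$ is the divergence needed to make $i$ prefer $a$ to her own arm, and $v_{i,a}$ is the divergence needed to remove that preference.

With **known priorities**, let $\mathcal E$ consist of the pairs $(i,a)$ such that $a$ is vacant or ranks $i$ above its holder. Set $b_{i,a}=u_{i,a}$. For distinct $i,a\in[N]$, set
$$c_{i,a}(z)=z_{i,a}u_{i,a}+\sum_{j\ne a:\ j\succ_a i}z_{j,a}v_{j,a}.$$

With **two-sided uncertainty**, let $\mathcal E$ consist of all pairs with $a\neq i$. Set $b_{i,a}=u_{i,a}+\frac12(\nu_{a,a}-\nu_{a,i})_+^2$, omitting the second term when $a$ is vacant. For distinct $i,a\in[N]$, set
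$$c_{i,a}(z)=z_{i,a}u_{i,a}+\min_{s\in\mathbb R}\Big\{\tfrac12z_{i,a}(s-\nu_{a,i})^2+\sum_{j\ne i,a}z_{j,a}\min\big(v_{j,a},\tfrac12(\nu_{a,j}-s)_+^2\big)\Big\}.$$

**Theorem 4.3 (Exact quota reduction).** *Under (S), for every $\theta\in\Theta$, an allocation $x\ge0$ lies in $\mathcal X(\theta)$ if and only if $z=z(x)$ satisfies*
$$b_{i,a}z_{i,a}\ge1\quad\text{for all }(i,a)\in\mathcal E,\tag{3}$$
$$\sum_{(i,a)\in\Gamma}c_{i,a}(z)\ge1\quad\text{for every directed cycle $\Gamma$ on }[N]\text{ of length at least two}.\tag{4}$$

*Proof sketch* (Appendix B.1). An alternative changes $m^\star$ exactly when it creates a blocking pair or an improvement cycle. The alternative cannot move the entries of stable pairs, so the costs of the arcs of a cycle add.

Under a known common priority order, every cycle has an arc in $\mathcal E$. Then (3) implies (4), and we recover the quotas of Xu et al. At the other extreme, let $N=K=2$, with known priorities and each stable pair a mutual first choice. Then $\mathcal E$ is empty, and (4) requires mass $2/(\Delta_{1,2}^2+\Delta_{2,1}^2)$ on the swap.

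**Theorem 4.4 (Compact formulation).** *Under (S), $G(\theta)\mathcal X(\theta)$ is the set of vectors $(\sum_a\Delta_{i,a}z_{i,a})_{i\in[N]}$ such that $z\ge0$ satisfies (3) and, for some $\rho,\omega,\pi$,*
$$\sum_a z_{i,a}=\rho,\qquad \sum_i z_{i,a}\le\rho,\qquad 0\le\omega_{i,j}\le c_{i,j}(z)\quad(i\ne j),$$
$$\pi_{h,h}=0,\qquad \pi_{h,j}\le\pi_{h,i}+\omega_{i,j}\quad(i\ne j),\qquad \pi_{h,i}+\omega_{i,h}\ge1\quad(i\ne h),$$
*where $h,i,j$ range over $[N]$. This is a linear system with $O(NK+N^3)$ constraints for known priorities. Under two-sided uncertainty, it can be written with $O(N^3)$ additional variables and three-dimensional second-order cones.*

The cones cannot be avoided.

**Example 4.5.** Under (S) and two-sided uncertainty, let
$$\mu=\begin{pmatrix}0&-1&-2\\1&0&-3\\1&-3&0\end{pmatrix},\qquad \nu=\begin{pmatrix}3&0&1\\0&3&1\\0&1&3\end{pmatrix},$$
where the rows of $\nu$ are indexed by arms. This instance is efficient. The infimum of $2r_1+r_2+4r_3$ over $r\in G\mathcal X$ equals $43/13$ and is not attained (Appendix B.3). So $G\mathcal X$ is not a polyhedron.

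### 4.3 Hardness under the Regret Criterion

For $\theta\in\Theta_0$ and $w\in\mathbb R^N$, let
$$C_w(\theta)=\inf_{x\in\mathcal X(\theta)}w^\top G(\theta)x.$$
Corollary 5.4 shows that this is the optimal weighted regret coefficient. It is finite exactly when $w^\top g(m;\theta)\ge0$ for all $m$. Under (S) with known priorities, Theorem 4.4 computes it in polynomial time for rational data. Under (R), an undetected blocking pair may be harmless, because the rejections it triggers can leave nobody better off. Deciding whether this happens is hard.

**Theorem 4.6 (Hardness).** *Under (R), it is NP-hard to distinguish $C_{\mathbf 1}(\theta)\le32N^3$ from $C_{\mathbf 1}(\theta)\ge4^N/(2N)$. This holds for known priorities, $K=N$, and rational top-choice-separated instances.*

Hence (R) has no efficiently constructible analogue of the linear program in Theorem 4.4, unless P = NP. The reduction (Appendix B.4) also gives separated instances at which the optimal total regrets under (R) and (S) differ by an exponential factor.

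## 5 ATTAINABILITY AND PROFILE SELECTION

### 5.1 The Plan–Test–Fallback Framework

Define a *safe lottery* $q(\theta)$ as follows. On $\Theta_0$ it is the point mass at $m^\star(\theta)$. Elsewhere it minimizes $\max_{i\notin H(\theta)}(G(\theta)q)_i$ over lotteries on $\mathcal O(\theta)$, with ties broken lexicographically.

Let $T_k=\lceil e^k\rceil$ and $\eta_k=k^{-1/5}$. Epoch $k\ge k_0$ consists of the rounds in $(T_{k-1},T_k]$ and runs the following steps.

1. **Pilot.** Play pilot sweeps until their total number is $\lceil\sqrt k\rceil$. Let $\tilde\theta_k$ be their empirical means, rounded to the grid $k^{-1}\mathbb Z$.

2. **Plan.** A *plan rule* reads $\tilde\theta_k$ and a random seed drawn before the first round. It either abstains, in which case $x_k=0$, or outputs $(\theta_k,m_k,x_k)$ with
$$\theta_k\in\Theta,\qquad m_k\in\mathcal O(\theta_k),\qquad x_k\in\mathcal X_{m_k}(\theta_k),\qquad\|x_k\|_1\le\log k.$$

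3. **Explore.** Play test sweeps until their total number is $\lceil\sqrt k\rceil$. Play each $m$ until its total number of scheduled plays is $\lceil\sum_{j\le k}(1+j^{-1/10})x_{j,m}\rceil$. If there is a plan, replay $m_k$ a further $k^2$ times. Let $n_k$ and $\hat\theta_k$ be the entrywise counts and means of all step 3 observations so far.

4. **Test.** The test passes if there is a plan, $4\eta_k<\delta(\theta_k)$, $\|\hat\theta_k-\theta_k\|\le\eta_k$, and
$$\big(1-4\eta_k/\delta(\theta_k)\big)^2I_{m_k}(\theta_k,n_k)\ge k+2\log k.$$
In that case play $m_k$ for the rest of the epoch.

5. **Fallback.** Otherwise play $k^2$ fresh sweeps, with means $\check\theta_k$. If there is a plan and $\|\check\theta_k-\theta_k\|\le\eta_k$, play $m_k$ for the rest of the epoch. If not, draw the remaining matchings from $q(\check\theta_k)$.

We call the final stretch of the epoch *exploitation*. The policy *follows the plan* if it exploits $m_k$ in step 4 or in the first case of step 5. All other play takes a deterministic $O(k^2)$ rounds, so a constant $k_0$ makes every epoch long enough. Play before epoch $k_0$ is arbitrary, and $x_j=0$ for $j<k_0$.

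**Proposition 5.1 (Validity and tracking).** *Fix a plan rule.*

*(i) Under (S) the policy is admissible. Under (R), $(R_i(T;\lambda))_+=O(\log^3T)$ for all $i$ at every $\lambda\in\Theta_0$. The same holds at any other $\lambda$ at which the probability of following the plan in epoch $k$ tends to zero.*

*(ii) Fix the seed, $\theta\in\Theta$ and $m\in\mathcal O(\theta)$. Assume one of the following.*

- *(a) For all large $k$, the rule outputs $(\theta_k,m_k)=(\theta,m)$ whatever the data.*
- *(b) $\theta\in\Theta_0$, and for all large $k$ the rule outputs a plan with $\theta_k=\tilde\theta_k$ whenever $\|\tilde\theta_k-\theta\|\le\eta_k/2$.*

*Then*
$$R(T;\theta)=Tg(m;\theta)+\sum_{k\le\log T}\mathbb E_\theta\big[G(\theta)x_k-\|x_k\|_1g(m;\theta)\big]+o(\log T).\tag{5}$$

### 5.2 The Exact Attainable Set

**Theorem 5.2 (Exact attainable set).** *For either criterion, either feedback model, and every $\theta\in\Theta$,*
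$$\mathcal A(\theta)=\bigcup_{p\in\mathcal P(\theta)}\operatorname{cl}\,G(\theta)\mathcal X_p(\theta).$$
*In particular, $\mathcal A(\theta)=\operatorname{cl}G(\theta)\mathcal X(\theta)$ on $\Theta_0$. The closure can be omitted if $\theta$ is efficient, and also under (S) with known priorities.*

The lottery $p$ has a direct meaning. A policy may draw an acceptable matching $m\sim p$ at the start and certify only that matching. The condition $Gp=0$ cancels the linear terms in (5).

For a known common priority order, the theorem gives $\mathcal A=G\mathcal X$ at every strict instance, with $\mathcal X$ described by (3) alone. The theorem of Xu et al. is the top-choice-separated case of this statement.

### 5.3 One Policy for All Instances

A map is of *Baire class one* if it is a pointwise limit of continuous maps.

**Theorem 5.3 (Attainable profiles).** *Let $r:\Theta_0\to\mathbb R^N$. The following are equivalent.*

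*(i) Some admissible policy has $R(T;\theta)/\log T\to r(\theta)$ at every $\theta\in\Theta_0$.*

*(ii) The map $r$ is of Baire class one, and $r(\theta)\in\mathcal A(\theta)$ for every $\theta\in\Theta_0$.*

For example, a semialgebraic map is continuous on each of finitely many locally closed pieces, so it is of Baire class one. Every semialgebraic rule for choosing a frontier point is therefore realized without calibration, even if it is discontinuous.

**Corollary 5.4 (Weighted optimality).** *Fix $w\in\mathbb R^N$. Every admissible policy has $\liminf_T w^\top R(T;\theta)/\log T\ge C_w(\theta)$ on $\Theta_0$. One admissible policy has $w^\top R(T;\theta)/\log T\to C_w(\theta)$ at all $\theta\in\Theta_0$, including those where the infimum is $-\infty$ or is not attained.*

**Remark 5.5 (Other actions and losses).** Under (S), the proofs of $\mathcal A=\operatorname{cl}G\mathcal X$, Theorem 5.3 and Corollary 5.4 use only two properties of the actions and losses. The set $\mathcal M$ is finite and contains the complete matchings, and $G$ is locally Lipschitz with $g(m^\star;\theta)=0$. These results thus also hold when partial matchings may be played, with the same target $m^\star$. They also hold when the arms' regrets or the number of rounds away from $m^\star$ are added as coordinates.

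The proofs for this section are in Appendix C.

## 6 CONCLUSION

The attainable regret set has an exact description without separation, common priorities or knowledge of the arms' preferences. Convergence to the player-optimal stable matching requires exactly the pair and cycle quotas. Requiring only small regret can enlarge the set exponentially, but optimizing over it is then NP-hard. On $\Theta_0$, Baire class one is the only restriction on how a policy's regret may depend on the instance.

**Limitations.** We assume strict preferences and Gaussian rewards with unit variance. The results are asymptotic, the policies are designed for the proofs, and we report no experiments. Under (R), we determine the attainable set at each inefficient instance, but not which choices at several inefficient instances can be attained together.

## A Rigid players and information lower bounds

### A.1 Proof of Lemma 3.2

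(i) Rigid players envy only rigid players, and their envy arcs contain no cycle. Order them so that each envies only earlier ones. Let $m\notin\mathcal M_H$, and let $i$ be the first rigid player with $m(i)\ne m^\star(i)$.

By stability, no arm that $i$ prefers to $m^\star(i)$ is vacant under $m^\star$. Such arms are therefore held by earlier players, who keep them under $m$. Hence $g_i(m)>0$, while $g_j(m)=0$ for all earlier $j$. Take positive weights on $H$ that decrease fast enough along the order, take zero weights elsewhere, and rescale.

(ii) Suppose no such lottery exists. By the minimax theorem, some nonzero $w\ge0$ with support $W\subseteq[N]\setminus H$ has $w^\top g(m)\ge0$ for all $m\in\mathcal M_H$. Every nonrigid player envies a nonrigid player.

If some $i\in W$ envies a nonrigid $j\notin W$, swap their arms. Otherwise $W$ contains an envy cycle, and we trade along it. Either way we obtain $m\in\mathcal M_H$ with $w^\top g(m)<0$, a contradiction. ∎

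### A.2 Proof of Lemma 4.1

Work in one list at a time. Let $\psi:\mathbb R\to\mathbb R$ equal $\theta_e$ on $[\theta_e-\eta,\theta_e+\eta]$ for each entry $e$ of the list. Make it affine between consecutive intervals and constant beyond the extreme ones. Then $\psi$ is nondecreasing, with Lipschitz constant at most $(1-2\eta/\delta(\theta))^{-1}$. Hence
$$|\psi(\lambda_e)-\theta_e|\le\big(1-2\eta/\delta(\theta)\big)^{-1}\big(|\lambda_e-\theta_e|-\eta\big)_+.\tag{6}$$

Since $2\eta<\delta(\theta)$, the entries of $B$ in this list have the same order under $\lambda$ and $\theta$. So some strictly increasing $\chi$ has $\chi(\lambda_e)=\theta_e$ for these entries. For $s\in(0,1)$, put
$$\lambda^s_e=(1-s)\psi(\lambda_e)+s\chi(\lambda_e).$$
The instance $\lambda^s$ lies in the chamber of $\lambda$ and equals $\theta$ on $B$. Thus $J\le\frac12\sum_ez_e(\lambda_e^s-\theta_e)^2$. Let $s\downarrow0$ and apply (6). ∎

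### A.3 Proof of Theorem 4.2

By (1) and the hypotheses, $p$ is supported on $\mathcal O(\theta)\cap\mathcal F$. Pass to a subsequence along which the limits
$$y^m_{m'}=\lim\frac{\mathbb E_\theta[N_m(T)N_{m'}(T)]}{T\log T}\qquad(m\in\mathcal M,\ m'\notin\mathcal F)$$
exist. Set $y^m_{m'}=0$ for $m'\in\mathcal F$, so that $\sum_my^m=y$. Let $B$ be the set of entries observed by matchings in $\mathcal F$. Fix $m$ with $p_m>0$, and let $\mathcal U=\{\lambda\in\Theta:m\notin\mathcal O(\lambda)\}$.

*Alternatives that equal $\theta$ on $B$.* Take such a $\lambda\in\mathcal U$, and let $D_{m'}=\frac12\sum(\lambda_e-\theta_e)^2$, summed over the entries observed by $m'$. The log-likelihood ratio of $\theta$ against $\lambda$ after $T$ rounds is $\Lambda=V+W$, where
$$V=\sum_{m'\notin\mathcal F}N_{m'}(T)D_{m'}.$$
The term $W$ sums $(\theta_e-\lambda_e)(X-\theta_e)$ over all observations $X$, with $e$ the entry observed. It is a martingale under $\theta$, and $\mathbb E_\theta W^2=2\mathbb E_\theta V=O(\log T)$.

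Let $Z=N_m(T)/T\in[0,1]$. Jensen's inequality, applied to $\mathbb E_\lambda Z=\mathbb E_\theta[Ze^{-\Lambda}]$, gives
$$\mathbb E_\theta[Z\Lambda]\ge\mathbb E_\theta Z\,\log\frac{\mathbb E_\theta Z}{\mathbb E_\lambda Z}\ge(p_m-o(1))\log T,$$
where the last step uses (1) at $\lambda$. Since $|\mathbb E_\theta[ZW]|=O(\sqrt{\log T})$, dividing by $\log T$ yields
$$\tfrac12\sum_ez_e(y^m)(\lambda_e-\theta_e)^2=\sum_{m'}y^m_{m'}D_{m'}\ge p_m.$$

*All alternatives.* Choose $0<\eta<\delta(\theta)/2$ with $(1+\varepsilon)(1-2\eta/\delta(\theta))^2\ge1$, and let $L=2/\eta^2$. Take any $\lambda\in\mathcal U$.

If $\lambda$ moves an entry of $B$ by more than $\eta$, then $L\mathbf 1_{\mathcal F}$ supplies divergence at least one. Otherwise $(1+\varepsilon)y^m/p_m$ does, by Lemma 4.1 and the previous step. Thus
$$(1+\varepsilon)y^m/p_m+L\mathbf 1_{\mathcal F}\in\mathcal X_m(\theta).$$
Average over $p$ and use that $\mathcal X_p$ is upward closed. ∎

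## B Quotas, compact formulations and hardness

### B.1 Proof of Theorem 4.3

Fix a matching $m$ and a strict instance. A player *claims* arm $a$ if she prefers it to her arm under $m$. She *leads at* $a$ if she is the claimant whom $a$ ranks highest. An *improvement cycle* is a cycle of distinct players in which each leads at the arm of the next. We include a proof of the following fact for completeness.

**Lemma B.1 (after Erdil and Ergin, 2008).** *A stable matching $m$ is player-optimal if and only if it has no improvement cycle.*

*Proof.* Suppose there is a cycle, and trade along it. No player is worse off, so no new claim arises. An arm outside the cycle keeps its status and does not block. An arm in the cycle receives its best claimant and does not block either. The new matching is stable and better for the players of the cycle, so $m$ is not player-optimal.

Conversely, suppose the player-optimal stable matching $m'$ differs from $m$. Let $J=\{i:m'(i)\ne m(i)\}$. Each $i\in J$ claims $m'(i)$. By stability this arm is occupied under $m$, necessarily by a member of $J$. Hence $m'(J)=m(J)$, and every arm $a\in m(J)$ has a claimant.

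The leader at $a$ belongs to $J$, since otherwise she and $a$ would block $m'$. Mapping $i\in J$ to the leader at $m(i)$ thus gives a self-map of $J$ with no fixed point. A cycle of this map, read backward, is an improvement cycle. ∎

Now let $\mathcal L$ be the affine space of parameters that equal $\theta$ on the stable pairs. Each list has at most one fixed entry, so strict instances are dense in $\mathcal L$. By Lemma B.1, a strict $\lambda\in\mathcal L$ has $m^\star(\lambda)\ne m^\star(\theta)$ exactly when $m^\star(\theta)$ has a blocking pair or an improvement cycle under $\lambda$. Each such event is defined by strict inequalities and is open in $\mathcal L$. We may therefore ignore ties when computing its least cost $\frac12\sum_ez_e(\lambda_e-\theta_e)^2$.

*Blocking pairs.* Only pairs in $\mathcal E$ can block. The entry $\mu_{i,a}$ must be raised to $\mu_{i,i}$ if it is not already above it. Under two-sided uncertainty with $a$ occupied, $\nu_{a,i}$ must likewise be raised to $\nu_{a,a}$. The least cost is $z_{i,a}b_{i,a}$.

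*Cycles.* Player $i$ leads at $a$ exactly when she claims $a$ and each $j\ne i,a$ either does not claim $a$ or ranks below $i$ there. Making $i$ a claimant costs $z_{i,a}u_{i,a}$.

With known priorities, each $j\succ_ai$ with $j\ne a$ must be made a nonclaimant, at cost $z_{j,a}v_{j,a}$. Under two-sided uncertainty, let $s$ be the new value of $\nu_{a,i}$. Each $j$ is then either made a nonclaimant or lowered below $s$, whichever is cheaper. In both models the least cost is $c_{i,a}(z)$.

These conditions involve only the free entries of pairs containing arm $a$. The arcs of a cycle enter distinct arms, so their least costs add. Hence $I_{m^\star}(\theta,z)$ is the minimum of the left-hand sides of (3) and (4). ∎

### B.2 Proof of Theorem 4.4

By the Birkhoff–von Neumann theorem, the marginals $z(x)$ are exactly the nonnegative matrices with a common row sum $\rho$ and column sums at most $\rho$. Moreover, $(Gx)_i=\sum_a\Delta_{i,a}z_{i,a}$.

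Given $\omega$ and $\pi$, summing their constraints around a cycle through $h$ gives (4). Conversely, assume (4). Take $\omega=c(z)\ge0$, and let $\pi_{h,j}$ be the shortest-path distance from $h$ to $j$. A shortest simple path from $h$ to $i\ne h$, followed by the arc $(i,h)$, is a cycle. So all constraints hold.

For known priorities, $c_{i,a}$ is linear. Under two-sided uncertainty, its minimum is attained for $s\in[\nu_{a,i},\max_j\nu_{a,j}]$. The breakpoints $\nu_{a,j}$ and $\nu_{a,j}-\sqrt{2v_{j,a}}$ do not depend on $z$, and they cut this range into $O(N)$ intervals. The constraint $\omega_{i,a}\le c_{i,a}(z)$ says that on each interval a quadratic $f(s)$, with coefficients linear in $(z,\omega)$, is nonnegative.

A one-point interval gives a linear constraint. For $s_0<s_1$, the S-lemma (Pólik and Terlaky, 2007) states that $f\ge0$ on $[s_0,s_1]$ if and only if
$$f(s)-\beta(s-s_0)(s_1-s)\ge0\quad\text{on }\mathbb R,\ \text{for some }\beta\ge0.$$
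Finally, $As^2+Bs+C\ge0$ on $\mathbb R$ if and only if $A,C\ge0$ and $B^2\le4AC$. This is a three-dimensional second-order cone. ∎

### B.3 Details of Example 4.5

The identity is stable, and its only envy arcs are $2\to1$ and $3\to1$. So it equals $m^\star$ and is efficient. We have $b_{2,3}=b_{3,2}=13/2$, and all other $b_{i,a}$ are at least $2$. The arc costs are
$$c_{1,2}=\tfrac12z_{1,2},\quad c_{2,1}=\frac{z_{2,1}z_{3,1}}{2(z_{2,1}+z_{3,1})},\quad c_{1,3}=2z_{1,3},\quad c_{3,1}=0,\quad c_{2,3}=\tfrac92z_{2,3},\quad c_{3,2}=\tfrac92z_{3,2}.$$
For $w=(2,1,4)$, checking the five other matchings gives
$$w^\top Gx=\tfrac12(z_{1,2}+z_{2,1}+z_{2,3}+29z_{3,2}).$$

By (3), $z_{2,3},z_{3,2}\ge2/13$ and $z_{2,1}>0$. The last inequality gives $c_{2,1}<z_{2,1}/2$, so the cycle $(1,2)$ forces $z_{1,2}+z_{2,1}>2$. Hence $w^\top Gx>43/13$ on $\mathcal X$.

Now put masses $1+\varepsilon$, $2/13$ and $L$ on the swaps $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$. For large $L$ this satisfies (3) and (4), at cost $43/13+\varepsilon$. ∎

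### B.4 Proof of Theorem 4.6

Take a 3-CNF formula with variables $1,\dots,n$ and clauses $1,\dots,\ell$. Create the following players:

- a trigger $\tau$;
- $X_v$ for each variable $v$;
- $Y_{\sigma,j}$ for each literal $\sigma$ and each $j\le\ell$;
- $Z_j$ for each clause $j$, and $Z_{j,\sigma}$ for each literal $\sigma$ of that clause.

Each player owns one arm, which bears her name. Write $X_{n+1}=Z_1$ and $Z_{\ell+1}=\tau$. The players rank arms in *tiers*, beginning as in the table. Braces enclose one tier, and unlisted arms follow in singleton tiers.

| Player | Leading tiers |
|---|---|
| $\tau$ | $\{\tau,X_1\}$ |
| $X_v$ | $X_v,\ \{Y_{v,1},Y_{\bar v,1}\}$ |
| $Y_{\sigma,j}$, $j<\ell$ | $Y_{\sigma,j},\ Y_{\sigma,j+1}$ |
| $Y_{\sigma,\ell}$, $\sigma\in\{v,\bar v\}$ | $Y_{\sigma,\ell},\ X_{v+1},\ X_1$ |
| $Z_j$ | $Z_j,\ \{Z_{j,\sigma}:\sigma\text{ in clause }j\}$ |
| $Z_{j,\sigma}$ | $Z_{j,\sigma},\ Y_{\sigma,j},\ Z_{j+1}$ |

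Let $\varepsilon=2^{-N}$. The arms in tier $h=0,1,\dots$ get means $-h,\,-h-\varepsilon,\,-h-2\varepsilon$, as many as needed. Player $\tau$ gives mean $0$ to her own arm.

Every arm ranks its owner last. Arm $X_1$ ranks $\tau$ second to last, and arm $Y_{\sigma,j}$ ranks $Z_{j,\sigma}$ second to last. The remaining priorities are arbitrary. The resulting instance $\theta$ has polynomial size and is top-choice separated, and $m^\star(\theta)$ is the identity.

Let $\lambda$ be any strict instance that respects the tiers. The preference of $X_v$ within her second tier selects a literal, which we call true. The preference of $Z_j$ selects a literal of clause $j$.

*Claim.* The identity lies outside $\mathcal O(\lambda)$ if and only if $\tau$ ranks $X_1$ first and every $Z_j$ selects a true literal.

If $\tau$ ranks her own arm first, then $m^\star(\lambda)$ is the identity. Otherwise run deferred acceptance, whose outcome does not depend on the order of proposals, and let $\tau$ propose last.

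She ejects the owner of $X_1$. The chain of ejections passes through $Y_{\sigma,1},\dots,Y_{\sigma,\ell}$ for the true literal $\sigma$ of each variable in turn, and then ejects $Z_1$. Once ejected, $Z_j$ ejects her selected $Z_{j,\sigma}$, who proposes to $Y_{\sigma,j}$.

- If $\sigma$ is true, this arm is held by a player of higher priority. So $Z_{j,\sigma}$ is rejected and moves on to $Z_{j+1}$.
- If $\sigma$ is false, she ejects the owner. The ejections continue until $Y_{\sigma,\ell}$ proposes to $X_{v+1}$, which $Y_{\bar\sigma,\ell}$ holds. The loser of these two proposes to $X_1$ and ejects $\tau$. Then $\tau$ takes her own vacant arm and the process stops.

If all selected literals are true, the process stops when the arm $Z_{\ell+1}=\tau$ is filled. Player $\tau$ keeps her favorite arm $X_1$, so she is rigid and the identity is not acceptable. Otherwise $\tau$ ends at her own arm, and all other players rank their own arms first. Then $g(\mathrm{id};\lambda)\le0$, so the identity is acceptable by Lemma 3.2(i). This proves the claim.

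*Unsatisfiable formulas.* Let $x$ be $32$ sweeps. An alternative with divergence below one moves each entry by less than $1/4$. Tiers are at least $3/4$ apart, so it respects them, and the identity stays acceptable by the claim. Thus $x\in\mathcal X(\theta)$. All gaps are at most $N$, so $C_{\mathbf 1}(\theta)\le32N^3$.

*Satisfiable formulas.* Raise $\mu_{\tau,X_1}$ to $\varepsilon$, and permute the other players' means within tiers to encode a satisfying choice. This $\lambda$ equals $\theta$ on the identity, has $\|\lambda-\theta\|\le2\varepsilon$, and makes the identity unacceptable. One play of any matching has divergence at most $2N\varepsilon^2$.

Every $x\in\mathcal X(\theta)$ therefore has mass at least $1/(2N\varepsilon^2)$ off the identity. All gaps are nonnegative, and every other matching moves some player besides $\tau$, who loses at least $1$. Hence $C_{\mathbf 1}(\theta)\ge4^N/(2N)$. ∎

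Under (S), raising $\mu_{\tau,X_1}$ alone creates a blocking pair. The last bound then holds for every formula, which gives the gap between the two criteria.

## C Proofs for Section 5

Draw pilot observations, step 3 observations, and each epoch's fallback observations from separate independent sequences. The plans and the counts $n_k$ depend only on the pilot and the seed. Conditionally on these, under $\lambda$, the $\hat\theta_{k,e}$ are independent with laws $\mathcal N(\lambda_e,1/n_{k,e})$. Gaussian tail bounds give, for some constants $c,C>0$,
$$\mathbb P_\lambda\big(\|\tilde\theta_k-\lambda\|>\eta_k/2\big)+\mathbb P_\lambda\big(\|\hat\theta_k-\lambda\|>\eta_k/2\big)\le Ce^{-ck^{1/10}},\tag{7}$$
$$\mathbb P_\lambda\big(\|\check\theta_k-\lambda\|>\eta_k\big)\le Ce^{-k^{8/5}/2}.\tag{8}$$

### C.1 Proof of Proposition 5.1

*Step 1: the test is valid.* Condition on the pilot and the seed. Suppose that $m_k\notin\mathcal O(\lambda)$ and that the conditions of step 4 not involving $\hat\theta_k$ hold. The test then passes with probability at most
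$$\exp\Big(-\tfrac12\sum_en_{k,e}\big(|\lambda_e-\theta_{k,e}|-\eta_k\big)_+^2\Big).$$
If some entry observed by $m_k$ has $|\lambda_e-\theta_{k,e}|>2\eta_k$, the replay makes this at most $e^{-k^{8/5}/2}$. Otherwise Lemma 4.1, applied at $\theta_k$ with radius $2\eta_k$, bounds it by $e^{-k}k^{-2}$.

*Step 2: exploitation is acceptable.* Suppose $k$ is large and $\|\check\theta_k-\lambda\|\le\eta_k$. Then $\check\theta_k$ lies in the chamber of $\lambda$. So does $\theta_k$ if the fallback follows the plan. In both cases the fallback exploits only matchings in $\mathcal O(\lambda)$.

By Step 1 and (8), the expected number of exploitation rounds outside $\mathcal O(\lambda)$ is at most
$$O(1)+\sum_kT_k\big(e^{-k}k^{-2}+Ce^{-k^{8/5}/2}\big)=O(1).$$
All other rounds up to time $T$ number $O(\log^3T)$. This proves (i) under (S). Under (R), it proves (i) for all rigid players, and hence on $\Theta_0$.

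*Step 3: nonrigid players.* Let $\lambda\notin\Theta_0$, and suppose the probability of following the plan tends to zero. With probability tending to one, epoch $k$ exploits $q(\check\theta_k)$ with $\|\check\theta_k-\lambda\|\le\eta_k$.

On this event, for large $k$, the entries of $G(\check\theta_k)$ and $G(\lambda)$ differ by at most $2\eta_k$. By Lemma 3.2(ii), some $c'>0$ satisfies $(G(\lambda)q(\check\theta_k))_i\le-c'+4\eta_k$ for all $i\notin H(\lambda)$. Gaps are bounded, so the exploitation lottery of each late epoch has negative expected regret for these players. Hence $R_i(T;\lambda)\le O(\log^3T)$, which completes (i).

*Step 4: the test rarely fails.* Assume (a) or (b). Let $E_k$ be the event that $\|\hat\theta_k-\theta\|\le\eta_k/2$ and that $\|\tilde\theta_j-\theta\|\le\eta_j/2$ for all $\sqrt k<j\le k$. By (7), $\mathbb P_\theta(E_k^c)$ decays faster than any power of $k$.

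On $E_k$, for large $k$, each such epoch $j$ has a plan with $m_j=m$ and $\|\theta_j-\theta\|\le\eta_j/2$. Since $x_j\in\mathcal X_m(\theta_j)$, inequality (2) gives $I_m(\theta,z(x_j))\ge1-O(\eta_j)$. As $\eta_j=o(j^{-1/10})$, monotonicity and superadditivity yield
$$I_m(\theta,n_k)\ge\sum_{\sqrt k<j\le k}(1+j^{-1/10})\big(1-O(\eta_j)\big)\ge(k-\sqrt k)\big(1+\tfrac12k^{-1/10}\big).$$
Applying (2) once more, the test statistic is at least $k+\frac12k^{9/10}-O(k^{4/5})$. Also $\|\hat\theta_k-\theta_k\|\le\eta_k$ and $4\eta_k<\delta(\theta_k)$. So the test passes on $E_k$ for large $k$.

*Step 5: accounting.* We count the rounds up to $T$ that play a matching other than $m$.

- Pilot and test sweeps contribute $O(\sqrt{\log T})$.
- Fallback sweeps, and replays of a matching other than $m$, contribute $O(\sum_kk^2\,\mathbb P_\theta(E_k^c))=O(1)$ in expectation.
- Exploitation contributes $O(1)$ in expectation. This follows from (8) in case (a) and from Step 2 in case (b).
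- The schedule plays $m'$ exactly $\sum_{k\le\log T}x_{k,m'}+o(\log T)$ times, uniformly over sample paths. Indeed, $\|x_k\|_1\le\log k$ makes the inflation, the rounding and the last epoch negligible.

Substitute these counts into
$$R(T;\theta)=Tg(m)+\sum_{m'\ne m}\mathbb E_\theta N_{m'}(T)\,\big(g(m')-g(m)\big)$$
to obtain (5). ∎

### C.2 Proof of Theorem 5.2

*Necessity.* Let $R(T;\theta)/\log T\to r$ under an admissible policy. Tucker's theorem (Tucker, 1956) states that for any real matrix $G$ there are $x^0\ge0$ and $w$ with
$$Gx^0=0,\qquad G^\top w\ge0,\qquad x^0+G^\top w>0.$$
Let $\mathcal F$ be the support of $x^0$. Since $w^\top Gx^0=0$, the number $w^\top g(m)$ is zero on $\mathcal F$ and positive elsewhere. As $w^\top R=O(\log T)$, we get $\mathbb E_\theta N_m(T)=O(\log T)$ for $m\notin\mathcal F$.

Pass to a subsequence with limits $p$ and $y$ as in Theorem 4.2. By (1), $p$ is supported on $\mathcal O(\theta)$. Also $Gp=\lim R(T;\theta)/T=0$, so $p\in\mathcal P(\theta)$.

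The vector $r-Gy$ is a limit of vectors in the span of $\{g(m):m\in\mathcal F\}$. It thus equals $Gy'$ for some $y'$ supported on $\mathcal F$. After adding a multiple of $x^0$, we may take $y'\ge0$. By Theorem 4.2, for each $\varepsilon>0$ and all large $L$,
$$x=(1+\varepsilon)y+y'+Lx^0\in\mathcal X_p(\theta),\qquad Gx=r+\varepsilon Gy.$$
Letting $\varepsilon\downarrow0$ gives $r\in\operatorname{cl}G\mathcal X_p$.

*Sufficiency.* Let $p\in\mathcal P(\theta)$ and $r=\lim_hG\sum_mp_mx^{m,h}$, with $x^{m,h}\in\mathcal X_m(\theta)$. Adding mass on $m^\star$ preserves feasibility and does not change $Gx^{m,h}$. So we may assume that $\|x^{m,h}\|_1=L_h$ does not depend on $m$. Choose $h(k)\to\infty$ slowly enough that $L_{h(k)}\le\log k$ for large $k$.

Let the seed be a matching $m$ drawn from $p$. In all late epochs use the plan $(\theta,m,x^{m,h(k)})$, and abstain before that. Average (5) over the seed. Because $Gp=0$, both terms containing $g(m)$ vanish, and $R(T;\theta)/\log T\to r$.

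This policy is admissible under (S) by Proposition 5.1(i). Under (R), the requirement at $\theta$ follows from the limit just proved. At $\lambda\ne\theta$, both $\hat\theta_k$ and $\check\theta_k$ converge to $\lambda$ in probability. The plan is then followed with vanishing probability, and Proposition 5.1(i) applies.

*Removing the closure.* Under (S) with known priorities, $G\mathcal X$ is a polyhedron by Theorem 4.4. If $\theta$ is efficient, Lemma 3.2(i) gives $w$ with $w^\top Gx\ge\sum_{m\ne m^\star}x_m$ for all $x\ge0$. Bounded images therefore have bounded preimages once the irrelevant coordinate $x_{m^\star}$ is set to zero. Since $\mathcal X$ is closed, so is $G\mathcal X$. ∎

### C.3 Proof of Theorem 5.3

*(i) implies (ii).* Membership in $\mathcal A(\theta)$ holds by definition. For fixed $T$, the laws of the interaction under $\theta$ and $\theta'$ have divergence at most $NT\|\theta-\theta'\|^2$. By Pinsker's inequality, $\mathbb E_\theta N_m(T)$ is continuous in $\theta$. The matrix $G$ is continuous on $\Theta$, so $R(T;\cdot)/\log T$ is continuous. Thus $r$ is of Baire class one.

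*(ii) implies (i).* Let continuous maps $f_h$ converge pointwise to $r$. Take increasing compact sets $Q_h\subset\Theta_0$ whose interiors cover the open set $\Theta_0$. By uniform continuity, choose $k_1<k_2<\cdots$ so that $f_h$ varies by at most $1/h$ between points of $Q_h$ at distance at most $\eta_{k_h}$. Put $\phi_k=f_h$ for $k_h\le k<k_{h+1}$. Then, for every $\theta\in\Theta_0$,
$$\sup_{\|\theta'-\theta\|\le\eta_k}\|\phi_k(\theta')-r(\theta)\|\to0.\tag{9}$$

The plan rule abstains unless $k\ge k_1$, $\tilde\theta_k\in\Theta_0$, and the compact set
$$\mathcal K_k=\{x\in\mathcal X(\tilde\theta_k):\|x\|_1\le\log k\}$$
is nonempty. In that case it outputs $\theta_k=\tilde\theta_k$, $m_k=m^\star(\tilde\theta_k)$, and a minimizer $x_k$ of $\|G(\tilde\theta_k)x-\phi_k(\tilde\theta_k)\|$ over $\mathcal K_k$. The pilot takes countably many values, so this rule is measurable.

At $\lambda\notin\Theta_0$, the rule abstains with probability tending to one. The policy is therefore admissible by Proposition 5.1(i).

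Fix $\theta\in\Theta_0$ and $x\in\mathcal X(\theta)$, and work on the event $\|\tilde\theta_k-\theta\|\le\eta_k/2$. By (2), there is a constant $C$ with
$$(1+C\eta_k)x\in\mathcal K_k\quad\text{for all large }k.\tag{10}$$
In particular, hypothesis (b) of Proposition 5.1 holds. By (9) and (10), the minimum in the plan rule is at most $\|G(\theta)x-r(\theta)\|+o(1)$, uniformly on this event. Since $r(\theta)\in\operatorname{cl}G(\theta)\mathcal X(\theta)$, the minimum tends to zero uniformly.

Moreover, $\|(G(\tilde\theta_k)-G(\theta))x_k\|\le\eta_k\log k\to0$. The complement of the event contributes $o(1)$ in expectation, by (7) and the bound on $\|x_k\|_1$. Hence $\mathbb E_\theta[G(\theta)x_k]\to r(\theta)$. Equation (5), with $g(m^\star)=0$, gives $R(T;\theta)/\log T\to r(\theta)$. ∎

### C.4 Proof of Corollary 5.4

For the lower bound we may assume $C_w(\theta)>-\infty$. Then $G^\top w\ge0$, because $\mathcal X$ is upward closed. Suppose the lower limit is finite, and pass to a subsequence that realizes it.

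The counts outside $\mathcal F=\{m:w^\top g(m)=0\}$ are $O(\log T)$ along this subsequence. So a further subsequence satisfies the hypotheses of Theorem 4.2. The lottery $p$ is the point mass at $m^\star$, since $\theta\in\Theta_0$. The lower limit equals $w^\top Gy$, and the theorem gives $C_w(\theta)\le(1+\varepsilon)w^\top Gy$ for every $\varepsilon>0$.

For the upper bound, use the rule of Appendix C.3, but let $x_k$ minimize $w^\top G(\tilde\theta_k)x$ over $\mathcal K_k$. Admissibility follows as before. By (10) and the same error estimates,
$$\limsup_k\mathbb E_\theta[w^\top G(\theta)x_k]\le w^\top G(\theta)x\quad\text{for every }x\in\mathcal X(\theta).$$
Apply (5) and take the infimum over $x$. ∎
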